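\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\bn}{\mathbf N}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bc}{\mathbf C}
\newcommand{\bu}{\mathbf U}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Cs}{\mathcal S}
\newcommand{\Ch}{\mathcal H}
\newcommand{\Cj}{\mathcal J}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\subl}[1]{\subsection{}\label{#1}}

\begin{document}

\title{Ideals and growth of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

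The purpose of this paper is to find out how much of the ideal theory of the
enveloping algebra of an affine Lie algebra survives quantization. In the
classical case, Chari~\cite{Ch} proved that the annihilator of a Verma module
is generated by central elements. Biswal and Sierra~\cite{BS} proved that the
central quotient at any non-zero level is a simple ring, and that at level
zero every proper quotient has polynomial growth. Recently Petukhov and
Sierra~\cite{PS} constructed a canonical descending chain of ideals in the
enveloping algebra of a loop algebra such that every non-zero ideal contains
one of its terms. As far as we know, the corresponding questions for quantum
affine algebras have remained open. Letting $q$ tend to~$1$ gives information
about modules which have a classical limit, but not about arbitrary ideals,
since a proper ideal may specialize to the whole algebra. In this paper we
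prove quantum versions of all these results, for every untwisted affine type
and every value of the central element.

Our starting point is the argument by which Chari and Greenstein~\cite{CG},
following Chari and Pressley~\cite{CP} in the classical case, prove that a
simple highest weight module tensored with a simple finite-dimensional module
stays simple. Loop generators of large degree kill any given vectors of the
first factor, but they still act with full strength on the second. The two
factors can therefore be moved separately inside any submodule. We apply this
idea to the adjoint action. With respect to the imaginary root vectors, each
piece of the Drinfeld triangular decomposition is a tensor product of the same
kind: the Cartan part behaves like the highest weight module, and the two
halves together behave like the loop module.

Here is an outline of the results. In Section~\ref{SEP} we carry out this
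separation. In Section~\ref{NUL} we deduce that, modulo any non-zero ideal,
some product of Drinfeld currents is killed by a non-zero Laurent polynomial,
and we show how to remove currents from such a product. In Section~\ref{SIM}
we prove (Theorem~\ref{thmA}) that the quantum affine algebra with central
element $C=c$ is simple if and only if $c\ne\pm1$. This holds with or without
the degree operator. It includes the critical level, and also the case where
$c$ is a root of unity of order greater than two, although the Heisenberg
subalgebra then has a large centre.

The last two sections concern the remaining values $c=\pm1$, that is, the
quantum loop algebra. In Section~\ref{LOOP} we write down an explicit
descending chain of ideals, generated by quantum analogues of Hankel
determinants, and prove (Theorem~\ref{thmB}) that every non-zero ideal
contains one of them. It follows that the annihilator of every highest weight
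module of dimension greater than one is centrally generated. In
Section~\ref{GR} we prove (Theorem~\ref{thmC}) that every proper quotient of
the quantum loop algebra has finite Gelfand--Kirillov dimension.

The proofs do not use the theorems of~\cite{BS,PS}. We assume that $q$ is
transcendental and we do not treat the twisted types. For $c=\pm1$ our results
reduce the study of non-zero ideals to that of explicit algebras of polynomial
growth, but we do not classify the ideals of those algebras.

\section{Preliminaries}\label{P}

Throughout, $\bn$ is the set of non-negative integers, $\bk$ is a field of
characteristic zero, and $q\in\bk$ is transcendental over $\bq$. All ideals
are two-sided.

\subl{P10}
Let $\lie g$ be a complex simple Lie algebra with Cartan matrix
$(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$ and fundamental weights
$\varpi_i$. Let $d_i$ be co-prime positive integers such that
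$(\alpha_i|\alpha_j)=d_ia_{ij}$ is symmetric. Let $Q$ be the root lattice and
$Q^+=\sum_i\bn\alpha_i$. For $\gamma\in Q^+$ write
$\gamma=\sum_i\gamma_i\alpha_i$. Set $q_i=q^{d_i}$ and
$[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

\subl{P20}
Let $\wh\bu$ be the untwisted quantum affine algebra of $\lie g$ over $\bk$,
with central element $C^{1/2}$ and degree operator $D$ (cf.~\cite{Be,CG}). Fix
$\kappa\in\bk^\times$ and set
$$
c=\kappa^2,\qquad \wh U_\kappa=\wh\bu/(C^{1/2}-\kappa).
$$
Then $\wh U_\kappa=\bigoplus_{k\in\bz}U_\kappa D^k$, where $U_\kappa$ is
generated by the elements $x^\pm_{i,r}$, $h_{i,m}$, $K_i^{\pm1}$ with
$i\in I$, $r,m\in\bz$, $m\ne0$. The element $D$ commutes with the $K_i$, and
conjugation by $D$ multiplies $x^\pm_{i,r}$ by $q^r$ and $h_{i,m}$ by $q^m$.
We write $U$ for $U_\kappa$ when $\kappa$ is understood.

Set $\delta(z)=\sum_{r\in\bz}z^r$, $x_i^\pm(z)=\sum_{r\in\bz}x^\pm_{i,r}z^{-r}$
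and
$$
\psi_i^\pm(z)=\sum_{r\ge0}\psi^\pm_{i,\pm r}z^{\mp r}
=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}z^{\mp m}\Big).
$$
The $K_i$ commute with each other and with the $h_{j,m}$. The commutator
$[h_{i,m},h_{j,n}]$ is a scalar, which is zero if $m+n\ne0$ or $c^2=1$.
Further,
\begin{gather}
K_ix_j^\pm(z)K_i^{-1}=q^{\pm(\alpha_i|\alpha_j)}x_j^\pm(z),\qquad
[h_{i,m},x_j^\pm(z)]=\pm\frac{[ma_{ij}]_i}{m}\,\kappa^{\mp|m|}z^m x_j^\pm(z),
\label{hx}\\
(z-q^{\pm(\alpha_i|\alpha_j)}w)\,x_i^\pm(z)x_j^\pm(w)
=(q^{\pm(\alpha_i|\alpha_j)}z-w)\,x_j^\pm(w)x_i^\pm(z),\label{xx}\\
[x_i^+(z),x_j^-(w)]=\delta_{i,j}\,
\frac{\delta(cw/z)\psi_i^+(\kappa w)-\delta(c^{-1}w/z)\psi_i^-(\kappa^{-1}w)}
{q_i-q_i^{-1}}.\label{xy}
\end{gather}
The remaining defining relations are the Serre relations, which will not be
needed explicitly.

Suppose that $c^2=1$. Then the elements $x^+_{i,r}$, $c^rx^-_{i,r}$,
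$\kappa^{|m|}h_{i,m}$, $K_i$ satisfy the relations of $U_1$. This gives
isomorphisms $U_\kappa\cong U_1$ and $\wh U_\kappa\cong\wh U_1$ which fix the
$x^+_{i,r}$. The algebra $U_1$ is the quantum loop algebra.

\subl{P30}
The matrix $([ma_{ij}]_i)_{i,j\in I}$ is invertible for $m\ne0$, since it
specializes to $(ma_{ij})$ at $q=1$. Hence the span of the $h_{j,m}$,
$j\in I$, has a basis $p_{i,m}$, $i\in I$, such that
\begin{equation}\label{px}
[p_{i,m},x_j^\pm(z)]=\pm\delta_{i,j}\,\kappa^{\mp|m|}z^mx_j^\pm(z).
\end{equation}
Let $U^>$ (respectively, $U^<$) be the subalgebra generated by the $x^+_{i,r}$
(respectively, the $x^-_{i,r}$), and let $U^>_\gamma$ (respectively,
$U^<_\gamma$) be its subspace of weight $\gamma$ (respectively, $-\gamma$).
Let $U^0_j$ be the subalgebra generated by $K_j^{\pm1}$ and the $h_{j,m}$, and
let $U^0$ be generated by all the $U^0_j$. For $\mu=\sum_i\mu_i\alpha_i\in Q$
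set $K_\mu=\prod_iK_i^{\mu_i}$. The following is standard
(cf.~\cite{Be,Be2,Da,He}).

\begin{prop}
The algebra $\wh\bu$ is free over $\bk[C^{\pm1/2}]$. The multiplication map
$U^<\otimes U^0\otimes U^>\to U$ is bijective. The products of the $K_\mu$
with the ordered monomials in the $p_{i,m}$ form a basis of $U^0$. The
algebras $U^>$ and $U^<$ are defined by~\eqref{xx} and the Serre relations,
and so do not depend on~$\kappa$.
\end{prop}

\subl{P40}
A {\em word} is a finite sequence $\bi=(i_1,\dots,i_k)$ in $I$. Its weight is
$\sum_a\alpha_{i_a}$, and we set
$$
x^\pm_\bi(z)=x^\pm_{i_1}(z_1)\cdots x^\pm_{i_k}(z_k).
$$
If $X$ is a formal series and $f$ is a Laurent polynomial in the same
variables, let $X[f]$ be the constant term of $fX$. Thus
$x^\pm_\bi[z_1^{r_1}\cdots z_k^{r_k}]=x^\pm_{i_1,r_1}\cdots x^\pm_{i_k,r_k}$.

For $\gamma\in Q^+$ let $\Cs_\gamma$ be the ring of Laurent polynomials in the
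variables $z_{i,a}$, $i\in I$, $1\le a\le\gamma_i$, which are symmetric in
$z_{i,1},\dots,z_{i,\gamma_i}$ for each $i$. Given a word $\bi$ of weight
$\gamma$, we identify $z_{i,1},z_{i,2},\dots$ with the variables $z_a$ for
which $i_a=i$. Let $\Sym$ denote summation over the permutations of the
variables which preserve the index $i$. We need the injectivity of the shuffle
realization of Feigin--Odesskii and Enriquez~\cite{En}, for which we refer to
Negu\c t and Tsymbaliuk~\cite{NT}.

\begin{prop}
The assignment
$$
x^+_\bi[f]\longmapsto\Sym\Big(f\prod_{a<b}
\frac{z_a-q^{-(\alpha_{i_a}|\alpha_{i_b})}z_b}{z_a-z_b}\Big)
$$
defines an injective linear map from $U^>_\gamma$ to the field of fractions of
$\Cs_\gamma$. The same holds for $U^<_\gamma$ with $q$ replaced by $q^{-1}$.
\end{prop}

It follows that the rule $g\cdot x^\pm_\bi[f]=x^\pm_\bi[gf]$ makes
$U^>_\gamma$ and $U^<_\gamma$ into $\Cs_\gamma$-modules. After clearing a
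common denominator, the above maps embed each of them in $\Cs_\gamma$ as a
submodule.

\subl{P50}
Let $\wh I=I\cup\{0\}$. By~\cite{Be}, the algebra $U$ is also generated by the
Drinfeld--Jimbo generators $E_j,F_j,K_j^{\pm1}$, $j\in\wh I$. Here
$E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$ for $i\in I$, and
$\prod_{j\in\wh I}K_j^{a_j}=c$ for certain positive integers $a_j$. Let
$\bu^+$ (respectively, $\bu^-$) be the subalgebra generated by the $E_j$
(respectively, the $F_j$). These algebras are graded by {\em height}, each
generator having height one.

\section{Separation by elements of high degree}\label{SEP}

In this section we show that the $p_{i,m}$ with $|m|$ large suffice to isolate
one term of the triangular decomposition inside any ideal, and to move its
outer factors independently of the middle one.

\subl{SEP10}
For $\beta,\gamma\in Q^+$ set
$$
U_{\beta,\gamma}=U^<_\beta\,U^0\,U^>_\gamma,\qquad
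\Cs_{\beta,\gamma}=\Cs_\beta\otimes\Cs_\gamma,
$$
and denote the variables of $\Cs_\beta$ by $y_{i,b}$. Then $U$ is the direct
sum of the $U_{\beta,\gamma}$. By~\ref{P30} and~\ref{P40}, the action on the
two outer factors makes $U_{\beta,\gamma}$ a torsion-free
$\Cs_{\beta,\gamma}$-module.

We say that $u\in U$ has {\em depth less than $N$} if it can be written with
middle factors in the subalgebra generated by the $K_\mu$ and the $p_{j,n}$
with $|n|<N$. Every element has this property for some $N>0$. Such middle
factors commute with $p_{i,m}$ for $|m|\ge N$. So, if $u\in U_{\beta,\gamma}$
has depth less than $N$ and $m\ge N$, then~\eqref{px} gives
\begin{equation}\label{high}
[p_{i,\pm m},u]=\Big(\sum_{a=1}^{\gamma_i}(\kappa^{-1}z_{i,a}^{\pm1})^m
-\sum_{b=1}^{\beta_i}(\kappa y_{i,b}^{\pm1})^m\Big)\cdot u,
\end{equation}
and this element again has depth less than $N$.

\subl{SEP20}
Fix $N>0$ and let $S_m$, $m\ge N$, be indeterminates. For $n\in\bn$ let
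$\Ch_n$ be the ideal of $\bk[S_N,S_{N+1},\dots]$ generated by the determinants
$$
\det(S_{N+m_a+b-1})_{1\le a,b\le n},\qquad m_1,\dots,m_n\in\bn,
$$
the empty determinant being $1$. Write $\Sigma_n$ for the symmetric group and
set $\Delta_n(t)=\prod_{1\le a<b\le n}(t_a-t_b)$.

\begin{lem}
Let $k=k'+k''$, and let $\varepsilon_e=1$ for $e\le k'$ and $\varepsilon_e=-1$
for $e>k'$. Consider the substitution
$S_m\mapsto s_m=\sum_{e=1}^k\varepsilon_et_e^m$.
\begin{enumerate}
\item[(i)] If $k<n$, the image of $\Ch_n$ is zero.
\item[(ii)] If $k=n$, the image of $\Ch_n$ contains a non-zero ideal of the
ring $R''=\bk[t_1,\dots,t_n]^{\Sigma_{k'}\times\Sigma_{k''}}$.
\end{enumerate}
\end{lem}
\begin{proof}
The matrix $(s_{N+m_a+b-1})_{a,b}$ is the product of the $n\times k$ matrix
$(t_e^{m_a})_{a,e}$, the diagonal matrix with entries $\varepsilon_et_e^N$,
and the $k\times n$ matrix $(t_e^{b-1})_{e,b}$. This proves~(i).

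Let $k=n$ and set $R=\bk[t_1,\dots,t_n]^{\Sigma_n}$. The determinants
$\det(t_e^{m_a})$ span $\Delta_nR$. Hence the image of $\Ch_n$ contains $fR$,
where $f=(t_1\cdots t_n)^N\Delta_n^2$. Since the image is stable under
multiplication by the $s_m$, it contains $fR'$, where
$R'=R[s_N,s_{N+1},\dots]\subset R''$. A permutation fixes all the $s_m$ if and
only if it lies in $\Sigma_{k'}\times\Sigma_{k''}$. By Galois theory, $R'$ and
$R''$ therefore have the same field of fractions. As $R''$ is a finitely
generated $R$-module, there is a non-zero $f'\in R'$ with $f'R''\subset R'$.
Thus the image of $\Ch_n$ contains $ff'R''$.
\end{proof}

\subl{SEP30}
\begin{prop}
Let $J$ be a non-zero ideal of $U$. There exist $\beta,\gamma\in Q^+$ and a
non-zero $u\in U_{\beta,\gamma}$ such that $\Cs_{\beta,\gamma}\cdot u\subset J$.
\end{prop}
\begin{proof}
Since $J$ is stable under conjugation by the $K_i$, it contains a non-zero
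element $v$ which is homogeneous for the $Q$-grading. Write
$v=\sum v_{\beta',\gamma'}$ with $v_{\beta',\gamma'}\in U_{\beta',\gamma'}$.
Then $\gamma'-\beta'$ is the same for all non-zero terms. Choose a non-zero
term $v_{\beta,\gamma}$ for which $\sum_i\beta_i$ is maximal, and set
$n_i=\beta_i+\gamma_i$. For any other non-zero term there is an $i$ with
$\beta'_i<\beta_i$, and then $\beta'_i+\gamma'_i<n_i$.

Choose $N$ such that $v$ has depth less than $N$. For $H\in\Ch_{n_i}$ let
$H_i^\pm$ be the operator obtained from $H$ by the substitution
$S_m\mapsto\ad p_{i,\pm m}$. Consider the linear span of the products over all
$i\in I$ of operators $H_i^+\tilde H_i^-$, where $H,\tilde H\in\Ch_{n_i}$ are
chosen independently for each $i$. These operators preserve $J$.
By~\eqref{high} and Lemma~\ref{SEP20}(i), they kill every term of $v$ other
than $v_{\beta,\gamma}$.

On $v_{\beta,\gamma}$ they act through a subspace of $\Cs_{\beta,\gamma}$. By
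Lemma~\ref{SEP20}(ii), this subspace contains $P\Cs^+\Cs^-$ for some non-zero
$P\in\Cs_{\beta,\gamma}$. Here $\Cs^+$ (respectively, $\Cs^-$) consists of the
elements of $\Cs_{\beta,\gamma}$ which are polynomials in the variables
(respectively, in their inverses). Since $\Cs^+\Cs^-=\Cs_{\beta,\gamma}$, the
non-zero element $u=P\cdot v_{\beta,\gamma}$ has the required property.
\end{proof}

\subl{SEP40}
The same device removes the degree operator.

\begin{prop}
Every non-zero ideal $J$ of $\wh U_\kappa$ has non-zero intersection with
$U_\kappa$.
\end{prop}
\begin{proof}
Choose a non-zero $u=\sum_ku_kD^k\in J$, $u_k\in U_\kappa$, with as few
non-zero terms as possible. Multiplying by a power of $D$, we may assume that
$u_0\ne0$. Suppose that $u_k\ne0$ for some $k\ne0$. Choose $N$ such that all
the coefficients of $u$ have depth less than $N$. Fix $i\in I$ and let $n$
exceed $\beta_i+\gamma_i$ for every $U_{\beta,\gamma}$ in which $u_0$ has a
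non-zero component. Let $H=\det(S_{N+a+b-2})_{1\le a,b\le n}$, a non-zero
homogeneous element of $\Ch_n$. By Lemma~\ref{SEP20}(i), $H_i^+u_0=0$.

Let $m\ge N$, and let $v^<v^0v^>$ be a product in the triangular decomposition
such that $v^0$ commutes with $p_{i,m}$. Then
\begin{multline*}
[p_{i,m},v^<v^0v^>D^k]=(1-q^{km})\,v^<p_{i,m}v^0v^>D^k\\
+\big([p_{i,m},v^<]v^0v^>+q^{km}v^<v^0[p_{i,m},v^>]\big)D^k.
\end{multline*}
Consider the part of $H_i^+(u_kD^k)$ whose middle factors have degree $n$ in
the $p_{i,m}$, $m\ge N$. By the last formula, it is obtained from $u_kD^k$ by
multiplying the middle factors by the value of $H$ at
$S_m=(1-q^{km})p_{i,m}$. This is non-zero by Proposition~\ref{P30}. Thus
$H_i^+u$ is a non-zero element of $J$ with fewer terms than $u$, which is a
contradiction.
\end{proof}

\section{Null pairs of words}\label{NUL}

Throughout this section $J$ is a fixed ideal of $U$. If $X$ is a formal series
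with coefficients in $U$, then $X\equiv0$ means that all its coefficients lie
in $J$. This property is preserved when $X$ is multiplied by a Laurent
polynomial, or on either side by a current in a new variable.

\subl{NUL10}
\begin{defn}
A pair of words $(\bj,\bi)$ is {\em weakly null} if
$$
x^-_\bj(y)\,g(y,z)\,x^+_\bi(z)\equiv0
$$
for some non-zero Laurent polynomial $g$ with coefficients in $U^0$. We call
$g$ a {\em witness}. The pair is {\em null} if it has a witness with
coefficients in $\bk$.
\end{defn}

By~\eqref{xx}, a null pair remains null if the letters of either word are
permuted. The pair of empty words is null if and only if $J=U$.

\begin{lem}
If $J\ne0$, there exists a weakly null pair.
\end{lem}
\begin{proof}
Let $u\in U_{\beta,\gamma}$ be as in Proposition~\ref{SEP30}. Set
$M=U^<_\beta\otimes U^>_\gamma$ and identify $U_{\beta,\gamma}$ with
$M\otimes U^0$. By~\ref{P40} there is an injective $\Cs_{\beta,\gamma}$-linear
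map $f\mapsto\hat f$ from $M$ to $\Cs_{\beta,\gamma}$. In particular,
$\hat f\cdot f'=\hat f'\cdot f$ for all $f,f'\in M$. Write
$u=\sum_kf_k\otimes g_k$ and set $g=\sum_k\hat f_kg_k$, which is non-zero.

Let $\bj$ and $\bi$ be any words of weights $\beta$ and $\gamma$. Each
coefficient of the series $x^-_\bj(y)\,g\,x^+_\bi(z)$ is of the form
$$
\sum_k(\hat f_k\cdot f)\otimes g_k=\sum_k(\hat f\cdot f_k)\otimes g_k
=\hat f\cdot u
$$
for some $f\in M$, and so lies in $J$.
\end{proof}

\subl{NUL20}
The next lemma allows us to insert a current in the middle of a relation.

\begin{lem}
Suppose that $x^-_\bj(y)\,G\,x^+_\bi(z)\equiv0$, where $G$ is a Laurent
polynomial in $y,z$ whose coefficients are elements of $U$ or series over $U$
in a further variable. Let $w$ be a new variable and let $\xi(w)$ be one of
the currents $x_i^\pm(w)$. There is a non-zero polynomial $\Pi\in\bk[w,y,z]$
such that
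$$
\Pi\,x^-_\bj(y)\,\xi(w)\,G\,x^+_\bi(z)\equiv0,\qquad
\Pi\,x^-_\bj(y)\,G\,\xi(w)\,x^+_\bi(z)\equiv0.
$$
\end{lem}
\begin{proof}
For any current $\eta(t)=x_j^\pm(t)$ there are non-zero polynomials
$A,B\in\bk[w,t]$ with $A\,\xi(w)\eta(t)=B\,\eta(t)\xi(w)$. If the two currents
have the same sign, this is~\eqref{xx}. Otherwise, by~\eqref{xy}, we can take
$A=B=(w-ct)(w-c^{-1}t)$. Now multiply the given relation on the left by
$\xi(w)$ and move this current across $x^-_\bj(y)$. Likewise, multiply it on
the right by $\xi(w)$ and move the current across $x^+_\bi(z)$. Each operation
produces a non-zero polynomial factor, and we let $\Pi$ be their product.
\end{proof}

\subl{NUL30}
\begin{prop}
Let $(\bj,\bi)$ be weakly null, with witness $g$.
\begin{enumerate}
\item[(i)] One can add finitely many letters to $\bi$ so that the pair becomes
null.
\item[(ii)] Suppose that the coefficients of $g$ lie in $U^0_j$ and that
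$a_{ij}\ne0$. Then all the added letters can be taken equal to $i$.
\end{enumerate}
\end{prop}
\begin{proof}
By~\eqref{hx} we have $x_i^+(w)\,g=\tau_{i,w}(g)\,x_i^+(w)$, where
$\tau_{i,w}$ is the automorphism of $U^0[w^{\pm1}]$ given by
$$
K_\mu\mapsto q^{-(\mu|\alpha_i)}K_\mu,\qquad
p_{k,m}\mapsto p_{k,m}-\delta_{i,k}\kappa^{-|m|}w^m.
$$
Apply Lemma~\ref{NUL20} with $\xi=x_i^+$ and $G=g$. We find that, for any
$\lambda\in\bk$, the element
\begin{equation}\label{diff}
\Pi\cdot\big(\tau_{i,w}(g)-\lambda g\big)
\end{equation}
is a witness for the pair $(\bj,i\bi)$, provided that it is non-zero.

Write $g=\sum_\mu K_\mu g_\mu$. Using ordered monomials, regard $g_\mu$ as a
commutative polynomial in the $p_{k,m}$ whose coefficients are Laurent
polynomials. Then $\tau_{i,w}$ acts on $g_\mu$ by a translation of the
variables. In what follows, degree means total degree in the $p_{k,m}$.

Fix $\nu$ with $g_\nu\ne0$, and suppose that $g_\mu\ne0$ for some $\mu\ne\nu$.
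Choose $i$ with $(\mu-\nu|\alpha_i)\ne0$ and take
$\lambda=q^{-(\mu|\alpha_i)}$. The passage from $g$ to~\eqref{diff} lowers the
degree of $g_\mu$ or kills it. It multiplies the top degree part of $g_\nu$ by
a non-zero Laurent polynomial. It raises no degree and creates no new
$K_{\mu'}$. After finitely many such steps we reach a witness $g=K_\nu g_\nu$.

Suppose now that $g_\nu$ has degree $d>0$, and let $g'$ be its top degree
part. Choose $i$ such that $g'$ involves some $p_{i,m}$, and take
$\lambda=q^{-(\nu|\alpha_i)}$. Then~\eqref{diff} has degree at most $d-1$, and
its part of degree $d-1$ is
$$
-\lambda\,\Pi\,K_\nu\sum_m\kappa^{-|m|}w^m\,\frac{\partial g'}{\partial p_{i,m}}.
$$
This is non-zero because $w$ is a new variable. After $d$ such steps the
witness is $K_\nu$ times a non-zero Laurent polynomial over $\bk$. The unit
$K_\nu$ can be moved to the left and cancelled, which proves~(i).

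For~(ii), use the variables $h_{j,m}$ in place of the $p_{k,m}$. The
automorphism $\tau_{i,w}$ preserves $U^0_j[w^{\pm1}]$ and translates $h_{j,m}$
by a non-zero multiple of $w^m$. Moreover $\mu,\nu\in\bz\alpha_j$, so
$(\mu-\nu|\alpha_i)\ne0$ whenever $\mu\ne\nu$. Hence the given $i$ can be used
at every step.
\end{proof}

\subl{NUL40}
The following proposition is the point at which the value of $c$ matters.

\begin{prop}
Let $(\bj',\bi')$ be obtained from a null pair by deleting one letter $j$ from
one of the two words.
\begin{enumerate}
\item[(i)] If $c^2\ne1$, then $(\bj',\bi')$ is null.
\item[(ii)] If $c^2=1$, then $(\bj',\bi')$ is weakly null and has a witness
with coefficients in $U^0_j$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that the deleted letter is the last letter of the first word or
the first letter of the second. Calling its variable $t$, we have
$$
x^-_{\bj'}(y)\,P(y,t,z)\,x_j^\mp(t)\,x^+_{\bi'}(z)\equiv0
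$$
for some non-zero Laurent polynomial $P$ over $\bk$. Apply Lemma~\ref{NUL20}
with $G=Px_j^\mp(t)$ and $\xi=x_j^\pm$, and subtract the two resulting
relations. By~\eqref{xy} we get
\begin{equation}\label{ins}
P\,\Pi\,x^-_{\bj'}(y)\Big(\delta(\sigma^2t/w)\psi_j^+(\sigma t)
-\delta(\sigma^{-2}t/w)\psi_j^-(\sigma^{-1}t)\Big)x^+_{\bi'}(z)\equiv0,
\end{equation}
where $\sigma=\kappa^{\pm1}$. Since $P$ does not involve $w$ and $\Pi$ does
not involve $t$, the Laurent polynomial $P'=P\,\Pi|_{w=\sigma^2t}$ is
non-zero.Suppose that $c^2\ne1$. Multiply~\eqref{ins} by $w-\sigma^{-2}t$, which kills
the second term, and take the constant term in $w$. Since
$\sigma^2\ne\sigma^{-2}$, this gives
$$
P'\,x^-_{\bj'}(y)\,\psi_j^+(\sigma t)\,x^+_{\bi'}(z)\equiv0.
$$
Now $\psi_j^+(\sigma t)$ is a power series in $t^{-1}$ with constant term
$K_j$. Taking the coefficient of the highest power of $t$ and cancelling $K_j$
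proves~(i).

Suppose that $c^2=1$. The two delta functions in~\eqref{ins} then coincide,
and the constant term in $w$ gives
$$
P'\,x^-_{\bj'}(y)\big(\psi_j^+(\sigma t)-\psi_j^-(\sigma^{-1}t)\big)
x^+_{\bi'}(z)\equiv0.
$$
Write $P'=\sum_kP_k(y,z)t^k$ and take the coefficient of $t^{-r}$ for large
$r$. The series $\psi_j^-$ does not contribute, and we obtain the witness
$\sum_k\sigma^{-r-k}P_k\,\psi^+_{j,r+k}$. It is non-zero because the
$\psi^+_{j,s}$, $s\ge0$, are linearly independent.
\end{proof}

\section{Simplicity of $U_\kappa$ and $\wh U_\kappa$}\label{SIM}

In this section we prove our first main result and draw a consequence for the
algebra $\wh\bu$ itself.

\begin{thm}\label{thmA}
Let $\kappa\in\bk^\times$ and $c=\kappa^2$. Each of the algebras $U_\kappa$
and $\wh U_\kappa$ is simple if and only if $c\ne\pm1$.
\end{thm}

\begin{proof}
Suppose that $c\ne\pm1$, and let $J$ be a non-zero ideal of $U_\kappa$. By
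Lemma~\ref{NUL10} and Proposition~\ref{NUL30}(i), there is a null pair. By
Proposition~\ref{NUL40}(i), its letters can be deleted one at a time. Hence
the pair of empty words is null, and $J=U_\kappa$. It now follows from
Proposition~\ref{SEP40} that $\wh U_\kappa$ is simple as well.

If $c=\pm1$, then by~\ref{P20} the two algebras are isomorphic to $U_1$ and
$\wh U_1$. The kernel of the counit is then a non-zero proper ideal.
\end{proof}

\subl{SIM20}
Let $Z=\bk[C^{\pm1/2},(C^2-1)^{-1}]$ and let $\wh\bu_Z$ be the localization of
$\wh\bu$ at the central element $C^2-1$.

\begin{cor}
Every ideal of $\wh\bu_Z$ is generated by an element of $Z$.
\end{cor}
\begin{proof}
The ring $Z$ is a principal ideal domain and $\wh\bu_Z$ is a free $Z$-module.
Let $J$ be a non-zero ideal, and let $f\in Z$ be the greatest common divisor
of all the coordinates of all its elements. Then $J=fJ'$, where the ideal $J'$
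is not contained in $\pi\wh\bu_Z$ for any prime element $\pi$ of $Z$. Set
$A=\wh\bu_Z/J'$. Theorem~\ref{thmA}, applied over the field $Z/\pi Z$, gives
$\pi A=A$ for all $\pi$. Applied over the field of fractions of $Z$, it gives
$f'A=0$ for some non-zero $f'\in Z$. Factoring $f'$ into primes, we conclude
that $A=0$.
\end{proof}

\section{Ideals of the quantum loop algebra}\label{LOOP}

In this section $c=\pm1$. For $i\in I$ and $m\ge1$ set
$$
X_{i,m}(z_1,\dots,z_m)=\prod_{1\le a<b\le m}(z_a-q_i^2z_b)\;
x_i^+(z_1)\cdots x_i^+(z_m).
$$
Let $\Cj_{i,m}$ be the ideal of $U$ generated by the coefficients of this
series. Clearly $\Cj_{i,m}\supseteq\Cj_{i,m+1}$. We shall see in~\ref{GR20}
that these coefficients are quantum analogues of Hankel determinants.

\begin{thm}\label{thmB}
Suppose that $c=\pm1$, and fix any $i\in I$.
\begin{enumerate}
\item[(i)] Every non-zero ideal of $U_\kappa$ or of $\wh U_\kappa$ contains
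$\Cj_{i,m}$ for all sufficiently large $m$.
\item[(ii)] Each $\Cj_{i,m}$ is a non-zero proper ideal of $U_\kappa$, and
$\bigcap_{m\ge1}\Cj_{i,m}=0$.
\end{enumerate}
\end{thm}

The proof occupies~\ref{LOOP10}--\ref{LOOP30}. By Proposition~\ref{SEP40}, it
is enough to prove~(i) for a non-zero proper ideal $J$ of $U_\kappa$.

\subl{LOOP10}
\begin{lem}
There exist $n\ge1$ and a non-zero polynomial $P\in\bk[z_1,\dots,z_n]$ such
that $P\,x_i^+(z_1)\cdots x_i^+(z_n)\equiv0$.
\end{lem}
\begin{proof}
By Lemma~\ref{NUL10} and Proposition~\ref{NUL30}(i), there is a null pair.
Propositions~\ref{NUL40}(ii) and~\ref{NUL30}(ii) show that null pairs are
preserved by the following move: delete a letter $j$ from either word, and add
sufficiently many copies of $j'$ to the second word. Here $j'$ is any
prescribed node with $a_{jj'}\ne0$.

Use this move first to empty the first word. Then, as long as the second word
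contains letters other than $i$, delete one whose distance from $i$ in the
Dynkin diagram is maximal, and take for $j'$ its neighbour on the path to $i$.
Each step lowers either this maximal distance or the number of letters which
attain it. So the process stops, at a null pair $(\emptyset,(i,\dots,i))$. The
second word is not empty since $J\ne U$. Finally, multiply the witness by a
monomial to make it a polynomial.
\end{proof}

\subl{LOOP20}
We now prove Theorem~\ref{thmB}(i). Let $P$ be as in Lemma~\ref{LOOP10}. Let
$z_1^{k_1}\cdots z_n^{k_n}$ be a monomial of maximal total degree in $P$, with
coefficient $\lambda\ne0$. Set $m=\sum_a(k_a+1)$, and partition
$\{1,\dots,m\}$ into sets $B_1,\dots,B_n$ with $|B_a|=k_a+1$.

By~\eqref{xx}, the series $X=X_{i,m}$ is skew-symmetric in $z_1,\dots,z_m$.
Since $P(z_1,\dots,z_n)X\equiv0$, it follows that
\begin{equation}\label{perm}
P(z_{b_1},\dots,z_{b_n})\,X\equiv0\qquad\text{whenever $b_a\in B_a$ for all $a$.}
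\end{equation}
We use the following identity, familiar from the combinatorial Nullstellensatz
(cf.~\cite{La}):
$$
\lambda=\sum_{b_1\in B_1}\cdots\sum_{b_n\in B_n}
\frac{P(z_{b_1},\dots,z_{b_n})}
{\prod_{a=1}^n\prod_{b\in B_a\setminus\{b_a\}}(z_{b_a}-z_b)}.
$$
To check it, recall that the divided difference of order $k$ of $z^l$ is $0$
for $l<k$ and is $1$ for $l=k$. In every other monomial of $P$, the exponent
of some $z_a$ is less than $k_a$, so that monomial contributes zero.

Each denominator in the identity divides $\Delta_m(z)$. Hence~\eqref{perm}
gives $\Delta_mX\equiv0$. Now let $f$ be any Laurent polynomial. Since $X$ is
skew-symmetric, $X[f]=X[f']$, where $f'$ is the skew-symmetric part of $f$. As
$f'$ is divisible by $\Delta_m$, we get $X[f]\in J$. Thus $\Cj_{i,m}\subset J$.
\qed

\subl{LOOP30}
To prove Theorem~\ref{thmB}(ii) we may assume that $\kappa=1$. The ideals
$\Cj_{i,m}$ lie in the kernel of the counit, so they are proper. A given
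finite-dimensional module is killed by $\Cj_{i,m}$ for all large $m$, for
weight reasons. The following lemma therefore shows that the $\Cj_{i,m}$ are
non-zero and that the chain which they form does not stabilize. By part~(i),
their intersection must then be zero.

\begin{lem}
Let $V$ be a fundamental $U_1$-module of highest weight $\varpi_i$. Then
$\Cj_{i,m}$ does not annihilate $V^{\otimes m}$.
\end{lem}
\begin{proof}
Set $\Theta=\prod_{a<b}(z_a-q_i^2z_b)(z_a-q_i^{-2}z_b)\in\Cs_{m\alpha_i}$. The
map of Proposition~\ref{P40} sends $X_{i,m}[\Delta_m]$ to $m!\,\Theta$, and it
sends $E_i^m$ to a non-zero constant. So $X_{i,m}[\Delta_m]$ is a non-zero
scalar multiple of $\Theta\cdot E_i^m$.

The weight spaces of $V$ of weights $\varpi_i-\alpha_i$ and $\varpi_i$ are
one-dimensional, and $E_i$ maps the first onto the second. Let $\lambda_k$ be
the eigenvalue of $p_{i,k}$ on the second minus its eigenvalue on the first,
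and set $\lambda_0=1$. By~\eqref{px}, $x^+_{i,k}$ acts on the first space as
$\lambda_kE_i$, and $\lambda_{k+l}=\lambda_k\lambda_l$. Thus $\lambda_k=t^k$
for some $t\in\bk^\times$.

The weight spaces of $V^{\otimes m}$ of weights $m(\varpi_i-\alpha_i)$ and
$m\varpi_i$ are also one-dimensional, and $E_i^m$ maps the first onto the
second. The eigenvalues of the $p_{i,k}$ are additive on tensor products
(cf.~\cite{FR}), so here they differ by $mt^k$. On $U^>_{m\alpha_i}$ the
operator $\ad p_{i,k}$ is multiplication by $\sum_az_a^k$, and these power
sums generate $\Cs_{m\alpha_i}$. Hence $\Theta\cdot E_i^m$ acts on the first
weight space as $\Theta(t,\dots,t)E_i^m$, which is non-zero.
\end{proof}

\subl{LOOP40}
A {\em highest weight module} for $\wh\bu$ is a module generated by a vector
$v$ which is killed by the $E_j$, $j\in\wh I$, and is an eigenvector for the
$K_j$, $C^{1/2}$ and $D$. Theorems~\ref{thmA} and~\ref{thmB} together
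determine the annihilators of all such modules.

\begin{cor}
Let $M$ be a highest weight module of dimension greater than one, on which
$C^{1/2}$ acts by an arbitrary $\kappa\in\bk^\times$. The annihilator of $M$
in $\wh\bu$ is generated by $C^{1/2}-\kappa$.
\end{cor}
\begin{proof}
By Theorem~\ref{thmA} we may assume that $c=\pm1$. Suppose that $M$ is not a
faithful $\wh U_\kappa$-module. By Theorem~\ref{thmB}, there is an $m$ such
that $X_{i,m}$ acts on $M$ as zero for all $i\in I$. Every $v'\in M$ is killed
by $x^+_{i,r}$ for large $r$. So $x_i^+(z_1)\cdots x_i^+(z_m)v'$ lies in
$M((z_1))\cdots((z_m))$, which is a vector space over the field
$\bk((z_1))\cdots((z_m))$. We can therefore cancel the polynomial factor in
$X_{i,m}$, and we find that $E_i^m$ kills $M$.

The ideal of $U_{q_i}(\lie{sl}_2)$ generated by $E_i^m$ contains a non-zero
Laurent polynomial in $K_i$. Hence each $K_i$, $i\in I$, has only finitely
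many eigenvalues on $M$. It follows that every $F_j$, $j\in\wh I$, is
nilpotent on $M$. Thus $K_jv=\pm q_j^{n_j}v$ and $F_j^{n_j+1}v=0$ for some
$n_j\in\bn$. Since $\prod_jK_j^{a_j}=\pm1$, all the $n_j$ are zero. Then
$M=\bk v$, which is a contradiction.
\end{proof}

\section{Growth of the quotients}\label{GR}

Recall that an algebra generated by a finite-dimensional subspace $G$
containing $1$ has finite Gelfand--Kirillov dimension if $\dim G^N$ is bounded
by a polynomial in $N$. In this section we prove

\begin{thm}\label{thmC}
Suppose that $c=\pm1$. The algebras $U_\kappa$ and $\wh U_\kappa$ have
infinite Gelfand--Kirillov dimension, but their quotients by non-zero ideals
all have finite Gelfand--Kirillov dimension.
\end{thm}

We may assume that $\kappa=1$. Fix $i\in I$ such that $\alpha_i$ is a long
root, and let $e\in\lie g$ be a root vector for $\alpha_i$. The explicit
generators of $\Cj_{i,m}$ allow us to pass to the limit $q=1$. There we count
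monomials in the manner of~\cite{IS,BS}, using the initial terms of Hankel
determinants (cf.~\cite{Co}).

\subl{GR10}
Let $\lie n\subset\lie g$ be the span of the positive root vectors, and set
$\wh{\lie n}=\lie n\oplus t\lie g[t]$. This Lie algebra is graded by height in
the affine root system, and so are its symmetric algebra $S(\wh{\lie n})$ and
its enveloping algebra $U(\wh{\lie n})$.

\begin{lem}
Let $\lie a$ be an $\ad\wh{\lie n}$-stable ideal of $S(\wh{\lie n})$ which
contains
\begin{equation}\label{hankel}
\det(e\,t^{r_a+b-1})_{1\le a,b\le m}\qquad\text{for all $r_1,\dots,r_m\in\bn$.}
\end{equation}
Then the elements of height at most $N$ span a subspace of
$S(\wh{\lie n})/\lie a$ of dimension at most $(N+1)^{4m\dim\lie g}$.
\end{lem}
\begin{proof}
Let $y$ lie in the adjoint orbit of $e$, and assume that $y$ is not orthogonal
to $e$ for the Killing form. Since $\alpha_i$ is long, $(\ad y)^3=0$ and
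$(\ad y)^2e$ is a non-zero multiple of $y$. Apply $(\ad yt)^{2m}$
to~\eqref{hankel}. Each of the $m$ factors of a term must be differentiated
exactly twice, so we obtain
\begin{equation}\label{hankely}
\det(y\,t^{r_a+b+1})_{1\le a,b\le m}\in\lie a.
\end{equation}
The elements $y$ as above form a dense subset of the orbit, and the orbit
spans $\lie g$. We can therefore choose a basis $Y$ of $\lie g$ among them.
Regard $S(\wh{\lie n})$ as the polynomial ring on a basis of $\lie n$ and the
variables $yt^r$, $y\in Y$, $r\ge1$. An element of height at most $N$ is a
linear combination of monomials with at most $N$ factors and of $t$-degree at
most $N$.

Suppose that, for some $y\in Y$, such a monomial involves $2m-1$ distinct
variables $yt^{k_1},\dots,yt^{k_{2m-1}}$ with $2\le k_1<\dots<k_{2m-1}$. Set
$r_a=k_{2a-1}-a-1$. Then $0\le r_1<\dots<r_m$, and the monomial is divisible
by the diagonal term of~\eqref{hankely}. By the rearrangement inequality, the
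sum of the squares of the exponents of $t$ is strictly larger for the diagonal
term than for any other term of this determinant. So, modulo $\lie a$, our
monomial is a linear combination of monomials with the same number of factors,
the same $t$-degree, and a smaller sum of squares.

This process terminates. Hence it is enough to count the monomials which
involve, for each $y\in Y$, at most $2m-2$ of the variables $yt^r$ with
$r\ge2$. Such a monomial is specified by at most
$\dim\lie n+\dim\lie g+2(2m-2)\dim\lie g$ integers between $0$ and $N$, and
the bound follows.
\end{proof}

\subl{GR20}
Let $R$ be the localization of $\bq[q]$ at $q=1$, and let $\bu^+_R$ be the
$R$-subalgebra generated by the $E_j$. It is an $R$-form of $\bu^+$, free of
finite rank in each height. Its specialization at $q=1$ is a rational form of
$U(\wh{\lie n})$ (cf.~\cite[Chapter~33]{Lu}). Moreover, for $r\ge0$ the
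element $x^+_{i,r}$ lies in $\bu_R^+$ and specializes to $\pm e\,t^r$, the
sign being the $r$th power of a fixed sign (cf.~\cite{Be,BCP}).

\begin{prop}
For any non-zero ideal $J$ of $U_1$, the image in $U_1/J$ of the span of the
elements of $\bu^\pm$ of height at most $N$ has dimension bounded by a
polynomial in~$N$.
\end{prop}
\begin{proof}
The Chevalley involution of $U_1$ interchanges $\bu^+$ and $\bu^-$ and
permutes the non-zero ideals. So it is enough to treat $\bu^+$. By
Theorem~\ref{thmB} we may assume that $J=\Cj_{i,m}$. This ideal is defined
over $\bq(q)$, so we may also assume that $\bk=\bq(q)$.

The generators of $J$ are homogeneous for the affine root lattice, and hence
$J\cap\bu^+$ is graded by height. The submodule $J\cap\bu^+_R$ of $\bu^+_R$ is
saturated. Its specialization at $q=1$ therefore spans a graded ideal $\lie j$
of $U(\wh{\lie n})$ with the same codimension as $J\cap\bu^+$ in each height.

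For $r_1,\dots,r_m\in\bn$, the element $X_{i,m}[z_1^{r_1}\cdots z_m^{r_m}]$
lies in $J\cap\bu_R^+$. At $q=1$ the polynomial $\prod_{a<b}(z_a-q_i^2z_b)$
becomes the Vandermonde determinant. Hence this element specializes, up to a
sign, to the determinant~\eqref{hankel}, whose entries commute in
$U(\wh{\lie n})$. Let $\lie a\subset S(\wh{\lie n})$ be the associated graded
ideal of $\lie j$ for the Poincar\'e--Birkhoff--Witt filtration. It has the
same codimension as $\lie j$ in each height, it is $\ad\wh{\lie n}$-stable,
and it contains the elements~\eqref{hankel}. It remains to apply
Lemma~\ref{GR10}.
\end{proof}

\subl{GR30}
We can now prove Theorem~\ref{thmC}. Let $G\subset\wh U_1$ be spanned by $1$,
$D^{\pm1}$ and the $E_j,F_j,K_j^{\pm1}$, $j\in\wh I$. By the Drinfeld--Jimbo
relations, $G^N$ is contained in the span of the products $u^-Tu^+$. Here
$u^\pm\in\bu^\pm$ has height at most $N$, and $T$ is a monomial of length at
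most $N$ in the commuting elements $K_j^{\pm1}$, $D^{\pm1}$. If $J$ is a
non-zero ideal of $\wh U_1$, then $J\cap U_1\ne0$ by Proposition~\ref{SEP40}.
So, by Proposition~\ref{GR20}, the dimension of the image of $G^N$ in
$\wh U_1/J$ is bounded by a polynomial in $N$. The same argument without $D$
applies to $U_1$.

On the other hand, $\bu^+$ has the same graded dimension as $S(\wh{\lie n})$,
which is a polynomial ring in infinitely many homogeneous variables. Its
growth is therefore not bounded by any polynomial. \qed

\begin{cor}
The tensor product of two $U_1$-modules, neither of which is faithful, is not
faithful.
\end{cor}
\begin{proof}
Let $J$ and $J'$ be the two annihilators. The algebra $U_1$ acts on the tensor
product through a homomorphism to $(U_1/J)\otimes(U_1/J')$. This algebra has
finite Gelfand--Kirillov dimension, so the homomorphism is not injective.
\end{proof}

\section*{List of notations}
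\noindent
\begin{tabular}{p{1.7in}l}
$I$, $Q$, $Q^+$, $\gamma_i$&\ref{P10}\\
$\wh\bu$, $\wh U_\kappa$, $U_\kappa$, $U$, $c$&\ref{P20}\\
$x_i^\pm(z)$, $\psi_i^\pm(z)$&\ref{P20}\\
$p_{i,m}$, $K_\mu$&\ref{P30}\\
$U^<$, $U^0$, $U^0_j$, $U^>$&\ref{P30}\\
$x^\pm_\bi(z)$, $X[f]$, $\Cs_\gamma$&\ref{P40}
\end{tabular}
\hfill
\begin{tabular}{p{1.7in}l}
$\wh I$, $E_j$, $F_j$, $\bu^\pm$&\ref{P50}\\
$U_{\beta,\gamma}$, $\Cs_{\beta,\gamma}$&\ref{SEP10}\\
$\Ch_n$, $\Delta_n$&\ref{SEP20}\\
$\equiv$&\S\ref{NUL}\\
$X_{i,m}$, $\Cj_{i,m}$&\S\ref{LOOP}\\
$\wh{\lie n}$&\ref{GR10}
\end{tabular}

\end{document}
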